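\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\rep}{\mathtt{rep}}
\newcommand{\iss}{\mathtt{iss}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\In}{\operatorname{in}}
\newcommand{\Out}{\operatorname{out}}
\newcommand{\vtx}[1]{*+[o][F-]{\scriptscriptstyle #1}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Complete Intersection Quiver Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quiver settings whose ring of invariants is a complete intersection have been classified for symmetric quivers, for quivers with one vertex and for the dimension vector $(1,\hdots,1)$. We classify them for all quivers and all dimension vectors. We give reduction steps which neither create nor destroy the complete intersection property. A setting to which no step applies is a complete intersection exactly when it is a vertex with at most one loop or one of four exceptional settings. This determines the complete intersection locus of the center of a Cayley-Hamilton smooth order and of a moduli space of quiver representations.
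\end{abstract}

\maketitle

\section{Introduction}

Once it is known which rings of invariants in a family are polynomial, the next question is which of them are complete intersections. For quivers both questions have a geometric meaning, because quiver invariants are the \'etale local models of the centers of Cayley-Hamilton smooth orders \cite{LBsmooth} and of moduli spaces of quiver representations \cite{AL}.

A {\em quiver setting} $(Q,\alpha)$ consists of a finite quiver $Q$ and a dimension vector $\alpha$. The group $GL(\alpha)=\prod_v GL_{\alpha_v}(\C)$ acts by base change on the space $\rep_\alpha Q$ of $\alpha$-dimensional representations, and
\[
R(Q,\alpha)=\C[\rep_\alpha Q]^{GL(\alpha)}
\]
is the coordinate ring of the variety $\iss_\alpha Q$ of semisimple representations. We call the setting a {\em complete intersection} if this ring is one.

R. Bocklandt \cite{B1} determined when $R(Q,\alpha)$ is a polynomial ring. Complete intersections have been classified in three cases. L. Le Bruyn and Y. Teranishi \cite{LT} treated quivers with one vertex, that is, matrix invariants. Bocklandt \cite{B2} treated symmetric quivers, using reduction steps and local quivers. D. Jo\'o \cite{Joo} treated the toric case $\alpha=(1,\hdots,1)$. To our knowledge the general problem has remained open.

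We solve it by the method which Bocklandt, Le Bruyn and Van de Weyer \cite{BLV} used to list central singularities in low dimensions. One first shrinks the setting by moves that preserve the property under study. One then examines what is left through its {\em fingerprint}, the local quivers at nearby points. Section~\ref{strategy} lists the moves we need, four of which are not in \cite{BLV}. The outcome is the following classification.

\begin{theorem}\label{main}
Apply the reduction steps of section~\ref{strategy} to a quiver setting $(Q,\alpha)$, in any order, until none applies. Then $R(Q,\alpha)$ is a complete intersection if and only if each of the resulting settings is one of the following.
\begin{enumerate}
\item A single vertex with at most one loop.
\item A single vertex of dimension $2$ with two or three loops.
\item A single vertex of dimension $3$ with two loops.
\item The {\em twisted square}
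\[
\xymatrix@=.7cm{
&\vtx{1}\ar[dr]&\\
\vtx{2}\ar[ur]\ar@/^/[rr]&&\vtx{2}\ar[dl]\ar@/^/[ll]\\
&\vtx{1}\ar[ul]&}
\]
\end{enumerate}
\end{theorem}

We call these the {\em basic} settings. The twisted square is neither symmetric nor toric, so it lies outside the earlier classifications. Our proof does not use those classifications.

Section~\ref{divisors} shows that the reduction steps dispose of divisors of non-simple representations. In section~\ref{finger} we prove that the fingerprint of a complete intersection has a very rigid shape. In section~\ref{reduced} this shape is used to find a further reduction step in every complete intersection that is not basic.

\section{The strategy}\label{strategy}

Vertices of dimension zero are always discarded. A vertex is {\em thin} if it has dimension one and {\em thick} otherwise. The {\em in-neighbours} and {\em out-neighbours} of a vertex are listed with multiplicity, one for each arrow that is not a loop. A {\em cycle} is a closed oriented path without repeated vertices, possibly a loop. We use the same letter for a cycle and for the dimension vector equal to $1$ on its vertices.

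Let $\chi$ be the Euler form of $Q$ and $\eps_x$ the basis vector at a vertex $x$. Summing over arrows, loops included, put
\[
\In_\beta(x)=\sum_{y\to x}\beta_y,\qquad \Out_\beta(x)=\sum_{x\to y}\beta_y ,
\]
and $i_\beta(x)=\In_\beta(x)-\beta_x$, $o_\beta(x)=\Out_\beta(x)-\beta_x$. The subscript is dropped for $\beta=\alpha$. Then
\begin{equation}\label{euler}
-\chi(\beta,\gamma)=\sum_x\gamma_x\, i_\beta(x)=\sum_x\beta_x\, o_\gamma(x).
\end{equation}

We use three results of Le Bruyn and Procesi \cite{LP}, and one consequence of them.
\begin{itemize}
\item[(F1)] The ring $R(Q,\alpha)$ is generated by traces of closed paths.
\item[(F2)] Call $\beta$ {\em simple} if it is the dimension vector of a simple representation. The vector $\eps_x$ of a vertex without loops is simple, and we call it {\em rigid}. Any other $\beta$ is simple if and only if its support is strongly connected and $i_\beta,o_\beta\geq0$ everywhere, and in addition $\beta=(1,\hdots,1)$ on the support if that is just a cycle. Each nonrigid simple $\beta$ belongs to infinitely many simple representations.
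\item[(F3)] Let $M=\bigoplus S_j^{\oplus e_j}$ be semisimple of dimension $\alpha$, with distinct simples $S_j$ of dimensions $\beta_j$. Its {\em local setting} has vertices $S_j$ of dimensions $e_j$, and $\delta_{jk}-\chi(\beta_j,\beta_k)$ arrows from $S_j$ to $S_k$. The representation space of the local setting is a Luna slice at $M$. So the two quotient varieties are \'etale isomorphic near $M$ and $0$, and simple representations correspond to simple representations.
\item[(F4)] Let $M$ be a general point of $\iss_\eta Q$. We call the $\beta_j$ its {\em factors}. Apart from loops at thin vertices, its local setting has no cycles. Indeed, by (F3) any other cycle would give nearby points of a different representation type. In particular, nonrigid factors have multiplicity one.
\end{itemize}

A positively graded ring is a complete intersection if and only if its local ring at the graded maximal ideal is one, and then all its local rings are. The property can be tested after completion. It is neither gained nor lost by adjoining variables or by dividing out a regular sequence of homogeneous elements of positive degree, and it holds for a tensor product exactly when it holds for both factors; see \cite[\S2.3]{BH}. By (F3), the local settings of a complete intersection are complete intersections.

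We now list the reduction steps. We write $R$ and $R'$ for the rings of invariants before and after a step. The first four are standard \cite{B1,BLV}.

{\bf Splitting:} If $Q$ is not strongly connected, replace it by its strongly connected components. If a thin vertex is a cut vertex, write $Q$ as a union of two smaller quivers meeting only in that vertex, and replace $Q$ by these. By (F1), $R$ is the tensor product of the rings of the pieces.

{\bf Vertex removal $R_V$:} Let $v$ have no loops, not be the only vertex, and satisfy $i(v)\leq0$ or $o(v)\leq0$. Remove $v$ and add one composite arrow for each pair of an incoming and an outgoing arrow. Then $R\simeq R'$.

{\bf Loop removal $R_l$:} Remove a loop at a thin vertex. Then $R\simeq R'[x]$.

{\bf Loop removal $R_L$:} Let $v$ have dimension $n\geq2$ and exactly one loop. Suppose that only one other arrow enters $v$, and that it comes from a thin vertex (or the same with all arrows reversed). Remove the loop and replace that arrow by $n$ parallel ones. Then $R\simeq R'[x_1,\hdots,x_n]$.

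{\bf Path contraction $R_P$:} Let $w\neq v$ be thin. Suppose that exactly one path $p$ leads from $w$ to $v$ without meeting $w$ or $v$ in between. Then $p$ has no repeated vertices. At each vertex $x$ of $p$ write $\C^{\alpha_x}=\C\oplus\C^{\alpha_x-1}$. Merge the first summands into one new thin vertex, and leave $x$ with dimension $\alpha_x-1$. Break each arrow not on $p$ into its blocks. Of each arrow on $p$, keep only the block between the second summands.

{\bf Determinantal removal $R_D$:} Let $v$ have no loops, and let its in-neighbours coincide with its out-neighbours and have total dimension $\alpha_v+1$. Remove $v$ and add the composite arrows, as in $R_V$.

{\bf Transfer removal $R_T$:} Let $v$ have dimension $n\geq2$ and exactly one loop, and let its in-neighbours coincide with its out-neighbours and have total dimension $2$. Remove $v$ and its loop, and add $n$ copies of each composite of an incoming and an outgoing arrow.

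{\bf Edge removal $R_E$:} Let all vertices be thin, and let $e:v\to w$ and $f:w\to v$ be arrows with $v\neq w$. Suppose that, among paths without repeated vertices, there is exactly one $p\neq e$ from $v$ to $w$ and exactly one $p'\neq f$ from $w$ to $v$. Remove $e$ and $f$.

The step $R_P$ extends the contraction of arrows familiar from the toric case \cite{AS}. The step $R_E$ is a variant of the step with which Jo\'o \cite{Joo} glues two vertices. The name of $R_T$ refers to the transfer function of linear systems theory, which appears in the next proof.

\begin{lemma}\label{steps}
A setting is a complete intersection if and only if the settings obtained from it by a reduction step are. Every sequence of reduction steps terminates.
\end{lemma}

\begin{proof}
Each step lowers the triple (total dimension, number of loops, number of arrows) lexicographically, for each piece it produces. This gives termination. It remains to treat the last four steps.

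$R_P$: We claim that $R\simeq R'$. View $p$ as a function on $\rep_\alpha Q$. On the open set $U=\{p\neq0\}$, the space at each vertex of $p$ is the direct sum of the image of the line at $w$ and the kernel of the map to the line at $v$. The arrows of $p$ respect these decompositions and identify the lines. Hence
\[
U\simeq GL(\alpha)\times^{GL(\alpha')}\rep_{\alpha'}Q',
\]
where $(Q',\alpha')$ is the new setting. So $R'=\C[U]^{GL(\alpha)}$.

An element of this ring has the form $g/p^k$, where the polynomial $g$ transforms like $p^k$. Add an arrow from $v$ to $w$ and apply (F1). This shows that $g$ is an $R$-linear combination of products of $k$ paths from $w$ to $v$. Every such path contains $p$, and is divisible by $p$ because $v$ and $w$ are thin. Hence $g/p^k\in R$.

$R_D$: Let $I$ be the direct sum of the spaces at the neighbours of $v$. The arrows at $v$ form maps $B:I\to\C^{\alpha_v}$ and $C:\C^{\alpha_v}\to I$. By the fundamental theorems for $GL_{\alpha_v}$, their invariants are the functions of the singular endomorphism $CB$ of $I$. The determinant on $\operatorname{End}(I)$ is invariant under the remaining group. So $R\simeq R'/(\det)$, where $\det$ is a nonzero element of the domain $R'$.

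$R_T$: Define $I,B,C$ as before, so that now $\dim I=2$, and let $X$ be the loop. By the first fundamental theorem and Cayley-Hamilton, the $GL_n$-invariants of $(X,B,C)$ are generated by the coefficients of
\[
c(z)=\det(z-X),\qquad P(z)=C\operatorname{adj}(z-X)B .
\]
The $n$ coefficients of $P(z)$ lie in $\operatorname{End}(I)$, and they are the new arrows. At a simple eigenvalue of $X$ the adjugate has rank one, so $c(z)$ divides $\det P(z)$. Let $r_1,\hdots,r_n$ be the coefficients of the remainder of $\det P$ modulo $c$, viewed as polynomials on the affine space $\mathbb A^{5n}$ of all pairs $(c,P)$. Let $Y$ be the scheme they define.

Each fibre of $Y$ over the space of monic polynomials $c$ is a product of schemes
\[
J_k=\{P\in M_2(\C[z]/z^k):\det P=0\},
\]
with the $k$ adding up to $n$. The part of $J_k$ with $P(0)\neq0$ has dimension $3k$. The rest is a point if $k=1$ and is $J_{k-2}\times\mathbb A^4$ if $k\geq2$. So $\dim J_k=3k$. Therefore $\dim Y=4n$, the $r_j$ form a regular sequence, and each component of $Y$ dominates the space of polynomials $c$.

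For squarefree $c$ the fibre is a product of $n$ quadric cones. Hence $Y$ is irreducible and generically reduced, and so it is integral. Taking $X$ diagonal shows that all points of these fibres come from triples $(X,B,C)$. Thus $Y$ is the quotient by $GL_n$. The $r_j$ are invariant under the remaining group, so
\[
R\simeq R'[c_1,\hdots,c_n]/(r_1,\hdots,r_n).
\]
They remain a regular sequence in $R'[c_1,\hdots,c_n]$, because taking invariants is exact. They are homogeneous for suitable positive degrees of the variables.

$R_E$: The cycles containing $e$ or $f$ are $x=ef$, $u=ep'$ and $u'=fp$, and $uu'=x\cdot pp'$ with $pp'\in R'$. The monomials $x^ju^k$ and $x^ju'^k$ have different bidegrees in $(e,f)$, so they form an $R'$-basis of $R$. Hence $R\simeq R'[x,u,u']/(uu'-x\cdot pp')$.
\end{proof}

\begin{lemma}\label{basic}
The basic settings are complete intersections.
\end{lemma}

\begin{proof}
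One matrix, or two $2\times2$ matrices, give a polynomial ring. Three $2\times2$ matrices \cite{Formanek} and two $3\times3$ matrices \cite{Teranishi} give hypersurfaces.

Let $v,w$ be the thick vertices of the twisted square. Dividing by the groups at the thin vertices leaves maps $x_1,x_2:v\to w$ and $y_1,y_2:w\to v$ with $\det x_2=\det y_2=0$. Put $x_3=\operatorname{adj}y_1$ and $x_4=\operatorname{adj}y_2$. Then $SL_2\times SL_2$ acts on the four vectors $x_j$ through $SO_4$, with quadratic form $\det$. The invariants of four arbitrary vectors are generated by their Gram matrix $(g_{jk})$ and their determinant $\Delta$, with the single relation $\Delta^2=\det(g_{jk})$ up to a scalar \cite{Weyl}. Our conditions read $g_{22}=g_{44}=0$.

The remaining torus has weight $2$ on $g_{11},g_{12}$, weight $-2$ on $g_{33},g_{34}$, and weight $0$ on the other generators. The invariants of $g_{11},g_{12},g_{33},g_{34}$ form the conifold ring $K=\C[a,b,c,d]/(ad-bc)$. So the ring of the twisted square is
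\[
K[g_{13},g_{14},g_{23},g_{24},\Delta]/(\Delta^2-\det(g_{jk})),
\]
a complete intersection of dimension $7$.
\end{proof}

\begin{definition}
A setting is {\em fully reduced} if no reduction step applies to it.
\end{definition}

After these two lemmas, everything comes down to the following statement, which is proved in section~\ref{reduced}.

\begin{theorem}\label{core}
A fully reduced complete intersection is basic.
\end{theorem}

\section{Divisors of non-simple representations}\label{divisors}

Adapting a term of G. Schwarz \cite{Schwarz}, we call a setting {\em $2$-principal} if the non-simple representations have codimension at least two in $\rep_\alpha Q$.

\begin{proposition}\label{principal}
A fully reduced setting is $2$-principal, unless it is a vertex with at most one loop or a vertex of dimension $2$ with two loops.
\end{proposition}

\begin{proof}
Suppose the setting is not a vertex with at most one loop. The quiver is strongly connected, and $i(x),o(x)\geq1$ for all $x$. At a vertex without loops this holds because $R_V$ does not apply. At a vertex with a loop it holds because a further arrow enters and a further arrow leaves. So $Q$ is not a cycle, and $\alpha$ is simple by (F2). Assume that the non-simple representations contain a divisor.

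The representations with a subrepresentation of dimension $\beta$ are the image of a vector bundle over a product of Grassmannians, of total dimension $\dim\rep_\alpha Q+\chi(\beta,\alpha-\beta)$. Hence some simple $\beta<\alpha$ has $-\chi(\beta,\alpha-\beta)\leq1$. For a rigid $\eps_x$ this number is $o(x)+1\geq2$, so $\beta$ is nonrigid.

Take the local setting of $S\oplus M$, where $M$ is general in $\iss_{\alpha-\beta}Q$ and $S$ is a simple of dimension $\beta$ not occurring in $M$. Ignore its loops. It is strongly connected, because $\alpha$ is simple. So exactly one arrow leaves $S$, and it ends in a factor $\gamma$ of multiplicity one. By (F4) the factors span an acyclic quiver. Each of its sources must receive an arrow from $S$, so $\gamma$ is the only source. Therefore
\[
-\chi(\beta,\alpha-\beta)=-\chi(\beta,\gamma)=-\chi(\alpha-\gamma,\gamma)=1,
\]
and $\gamma$ is nonrigid for the same reason as $\beta$. By \eqref{euler} and (F2) there are vertices $v,w$ such that
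\begin{equation}\label{vw}
\begin{aligned}
\gamma_v&=\alpha_v-\beta_v=i_\beta(v)=1, &\quad i_\beta(x)&=0\ \text{ if $x\neq v$ and $\beta_x<\alpha_x$},\\
\beta_w&=\alpha_w-\gamma_w=o_\gamma(w)=1, &\quad o_\gamma(x)&=0\ \text{ if $x\neq w$ and $\gamma_x<\alpha_x$}.
\end{aligned}
\end{equation}
In particular, any arrow leaving $\supp\beta$ ends in $v$, and any arrow entering $\supp\gamma$ starts in $w$. Reversing all arrows exchanges $(\beta,v)$ and $(\gamma,w)$, so three cases remain.

{\bf Case $\beta_v=\gamma_w=0$.} Here $v$ and $w$ are thin and distinct. Put $O=\supp\beta\cap\supp\gamma$, so that $\In_\beta(x)=\beta_x$ on $O$. If $O$ contained a cycle, summing these equations along it would show that no other arrow of $\supp\beta$ ends on it. The cycle would then be all of $\supp\beta$, although $w\notin O$. So $O$ is acyclic.

By induction, $\beta_x$ for $x\in O$ is the number of paths from $w$ to $x$ whose later vertices lie in $O$. Since $\In_\beta(v)=1$, there is exactly one path from $w$ to $v$ with interior in $O$. Now take any path from $w$ to $v$ meeting neither in between. It stays in $\supp\beta$ until its last arrow, and its last vertex outside $\supp\gamma$ is $w$. So its interior lies in $O$. Thus $R_P$ applies, a contradiction.

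{\bf Case $\beta_v>0$, $\gamma_w=0$.} No arrow leaves $\supp\beta$, so $\supp\beta=Q$. Hence $o_\gamma=0$ on $\supp\gamma$. Summing over $\supp\gamma$ shows that each of its vertices receives exactly one arrow from within it. So $\supp\gamma$ is just a cycle, with $\gamma=1$ on it. By \eqref{vw} a single arrow enters this cycle, and it comes from the thin vertex $w$. The numbers $i(x)\geq1$ along the cycle therefore add up to $1$, and the cycle is a loop at $v$. As $\alpha_v\geq2$, the step $R_L$ applies, a contradiction.

{\bf Case $\beta_v>0$, $\gamma_w>0$.} Both supports equal $Q$, so all vertices are thick and
\[
1=\sum_x i_\beta(x)=\sum_y\beta_y\,(\operatorname{outdegree}(y)-1).
\]
So one vertex $y$ has outdegree $2$ and $\beta_y=1$, and all others have outdegree $1$. Counting arrows, one vertex $z$ has indegree $2$ and all others have indegree $1$.

An arrow $x\to x'$ with $x\neq y$ and $x'\neq z$ would give both $\alpha_{x'}=\Out(x)>\alpha_x$ and $\alpha_x=\In(x')>\alpha_{x'}$. So there is no such arrow. Looking at a shortest path from $z$ to $y$, we find $y=z$. Then $i_\beta(y)\geq1$, so $y=v$ and $\alpha_y=2$. Any other vertex $x$ would receive its only arrow from $y$, and $i(x)=2-\alpha_x\leq0$. So $Q$ is a vertex of dimension $2$ with two loops.
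\end{proof}

\begin{definition}
A setting is {\em admissible} if it is a $2$-principal complete intersection of total dimension at least two, with no loops at thin vertices.
\end{definition}

\begin{lemma}\label{adm}
Let $(Q,\alpha)$ be admissible.
\begin{enumerate}
\item A local setting with at least two vertices becomes admissible when the loops at its thin vertices are removed.
\item For every vertex $x$ we have $i(x)=o(x)\geq1$. We denote this number by $\delta_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): This follows from (F3), because the non-simple locus of the slice is a cone. Loops at thin vertices have no effect on simplicity.

(2): Let $x$ have no loops. If $i(x)\leq0$, the incoming arrows fail to span the space at $x$ on a locus of codimension at most one, and this locus consists of non-simple representations. So $i(x)\geq1$, and likewise $o(x)\geq1$. At a vertex with a loop these inequalities hold because $\alpha$ is simple and the vertex is thick.

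The equality is the usual computation of the canonical module, as in \cite{Knop}. Put $G=GL(\alpha)/\C^*$ and let $U$ be the set of simple representations. Then $U\to U/G$ is a principal bundle. The graded ring $R(Q,\alpha)$ is Gorenstein, so $U/G$ carries a nowhere vanishing top form. Combined with an invariant volume form on $G$, it gives a nowhere vanishing invariant top form on $U$. As the complement of $U$ has codimension at least two, this form is constant. So $G$ acts on $\rep_\alpha Q$ with determinant one. That determinant is $\prod_x\det(g_x)^{i(x)-o(x)}$.
\end{proof}

\section{Fingerprinting complete intersections}\label{finger}

Apart from the Gorenstein property, we need only one algebraic obstruction. We write $\m$ for the graded maximal ideal.

\begin{lemma}\label{minors}
Let $R$ be a positively graded ring containing a matrix
\[
\begin{pmatrix}x&g_1&g_2\\ u&m_1&m_2\end{pmatrix}
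\]
with entries in $\m$ and vanishing $2\times2$ minors. If $x,u,g_1,g_2$ are linearly independent in $\m/\m^2$, then $R$ is not a complete intersection.
\end{lemma}

\begin{proof}
Write $R_\m=S/I$ with $(S,\n)$ regular local and $I\subset\n^2$, and lift the entries to $S$. The minors $F_j=ug_j-xm_j$ and $F=g_1m_2-g_2m_1$ lie in $I$. The elements $F_1,F_2$ are linearly independent modulo $\n^3+(x)$, hence in $I/\n I$. If $R$ is a complete intersection, $I/I^2$ is a free $R_\m$-module, and $F_1,F_2$ belong to a basis. Compare the coefficients of $F_1$ in the identity $xF=g_2F_1-g_1F_2$. This gives $g_2\in xR_\m$, contradicting independence.
\end{proof}

\begin{lemma}\label{gate}
Let $(Q,\alpha)$ be admissible and $B$ a set of vertices. Let $a,c\notin B$ be thin vertices such that all arrows entering $B$ start in $a$ and all arrows leaving $B$ end in $c$. Assume one of the following.
\begin{enumerate}
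\item $B$ is strongly connected, at least two arrows enter it and at least two leave it.
\item $\alpha|_B$ is simple, and some vertex $u\in B$ of dimension $2$ has arrows $a\to u\to c$.
\end{enumerate}
Then $a=c$.
\end{lemma}

\begin{proof}
Suppose $a\neq c$. Let $M_k$ consist of the $GL(\alpha|_B)$-invariant functions of the arrows meeting $B$ which have degree $k$ in the entering arrows. They also have degree $k$ in the leaving arrows. Let $N_k$ consist of the functions of the other arrows which transform like the $k$-th power of a path from $c$ to $a$. Then $R(Q,\alpha)=\bigoplus_{k\geq0}M_k\otimes N_k$. The part of $\m/\m^2$ with $k=1$ is the tensor product of the spaces of minimal generators of the $M_0$-module $M_1$ and the $N_0$-module $N_1$.

The module $M_1$ needs at least four generators. In case (1) it has a nonzero direct summand for each pair of an entering and a leaving arrow. In case (2) it has rank at least four, because in a simple representation of $B$ the closed paths at $u$ span $M_2(\C)$.

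The module $N_1$ needs at least two generators. Otherwise one nonconstant polynomial $p$ divides all paths from $c$ to $a$ that avoid $B$. Any path from $c$ to $a$ avoids $B$ until it first reaches $a$. So on the divisor $p=0$ the subrepresentation generated by the line at $c$ vanishes at $a$. This contradicts $2$-principality.

The products of three generators of $M_1$ with two generators of $N_1$ now form a matrix forbidden by lemma~\ref{minors}.
\end{proof}

\begin{lemma}\label{hub}
Let $(Q,\alpha)$ be a complete intersection with a thin vertex $h$ lying on every cycle. Assume $i(u),o(u)\geq1$ for all $u\neq h$. Then every arrow meets $h$, and $i(u)=o(u)=1$ for all $u\neq h$.
\end{lemma}

\begin{proof}
Call $u\neq h$ {\em bad} if it is joined to a vertex other than $h$, or if $i(u)+o(u)>2$. Take a setting of least total dimension with a bad vertex.

Suppose some bad vertex $u$ is thin. For $y\neq h$, let $P_y$ be the number of paths from $h$ to $y$ that do not return to $h$. By induction along the acyclic quiver $Q\setminus\{h\}$,
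\[
P_y\geq\In(y)+\#\{\text{arrows into $y$ not starting in $h$}\}\geq\alpha_y+1 .
\]
The same holds for paths from $y$ to $h$. So there are at least two paths in each direction between $h$ and $u$, and at least three in one direction. Their products form a matrix of rank one whose entries are distinct cycles. Grade $R(Q,\alpha)$ by the degree in the arrows leaving $h$. The part of degree zero is $\C$, and these cycles are linearly independent elements of degree one. This contradicts lemma~\ref{minors}.

So all bad vertices are thick. Choose a cycle $C$ through a bad vertex $u$. Take the local setting of the sum of a simple representation of dimension $C$ and of vertex simples. The new thin vertex $C$ takes over the role of $h$. The surviving old vertices keep the arrows between them, as well as the numbers $i(x)=-\chi(\alpha,\eps_x)$ and $o(x)=-\chi(\eps_x,\alpha)$. The vertex $u$ and its neighbours other than $h$ are bad, hence thick, so they survive. Thus $u$ is still bad in a smaller setting, a contradiction.
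\end{proof}

This lemma determines the part of the fingerprint that we need.

\begin{proposition}\label{print}
Let $(Q,\alpha)$ be admissible. Let $\beta<\alpha$ be simple, and either nonrigid or the vector of a thin vertex. Let $\gamma_1,\hdots,\gamma_l$ be the factors of a general point of $\iss_{\alpha-\beta}Q$, with multiplicities $e_1,\hdots,e_l$. Then
\[
\chi(\gamma_j,\gamma_k)=0\quad(j\neq k),\qquad \chi(\beta,\gamma_j)=\chi(\gamma_j,\beta)=-(e_j+1).
\]
If $e_j=1$, then $\alpha-\gamma_j$ is simple.
\end{proposition}

\begin{proof}
There is a simple $S$ of dimension $\beta$ which does not occur in the general point $M$. Take the local setting of $S\oplus M$ and remove the loops at its thin vertices. By (F4) and lemma~\ref{adm}, it satisfies the hypotheses of lemma~\ref{hub} with $h=S$. This gives the formulas. If we delete the vertex $\gamma_j$, the remaining local dimension vector is simple by (F2). For $e_j=1$ this means, by (F3), that $\alpha-\gamma_j$ is simple.
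\end{proof}

\begin{lemma}\label{alternative}
Let $(Q,\alpha)$ be admissible. Let $x$ and $v$ be vertices without loops, possibly equal, with the same in-neighbours and the same out-neighbours. Let $C$ be a shortest cycle through $x$, and assume $v\in\supp(\alpha-C)$. Then one of the following holds.
\begin{enumerate}
\item All arrows at $v$ join it to one thin vertex, and $\delta_v=1$.
\item $\alpha=\beta+\gamma$ with $\beta,\gamma$ nonrigid and simple, $\beta\geq C$, $\gamma_v\geq1$ and $\chi(\beta,\gamma)=\chi(\gamma,\beta)=-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply proposition~\ref{print} to $C$. If $v$ lies in the support of a nonrigid factor $\gamma$, then (2) holds with $\beta=\alpha-\gamma$.

Otherwise $\eps_v$ is a factor, of multiplicity $e$ say, and no other factor contains $v$. Then $\delta_v=-\chi(\alpha,\eps_v)=(e+1)-e=1$. As $\eps_v$ is orthogonal to the other factors, no neighbour of $v$ lies in $\supp(\alpha-C)$. So all neighbours are thin and lie on $C$. A shortest cycle through $x$ contains only one in-neighbour $a$ and one out-neighbour $c$ of $x$. Hence there are $\alpha_v+1$ arrows from $a$ to $v$ and as many from $v$ to $c$. Lemma~\ref{gate} with $B=\{v\}$ gives $a=c$.
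\end{proof}

In the second alternative, put $t(y)=\gamma_y\,i_\beta(y)+\beta_y\,i_\gamma(y)$. By \eqref{euler} and (F2),
\begin{equation}\label{budget}
\sum_y t(y)=4,\qquad t(y)\geq0,\qquad t(y)\geq\delta_y\geq1\ \text{ on }\supp\beta\cap\supp\gamma .
\end{equation}
Any arrow from one support to a vertex $y$ outside it contributes positively to $t(y)$. The proofs below show that these four units are quickly used up.

\begin{lemma}\label{twins}
Let $s_1\neq s_2$ be thin vertices of an admissible setting, with the same in-neighbours, the same out-neighbours and $\In(s_j)=\Out(s_j)=2$. Then the in-neighbours coincide with the out-neighbours. If they are two distinct vertices, these lie in different connected components of $Q\setminus\{s_1,s_2\}$.
\end{lemma}

\begin{proof}
A shortest cycle through $s_1$ avoids $s_2$, since otherwise it could be closed up earlier. Apply lemma~\ref{alternative} with $x=s_1$ and $v=s_2$. In the first alternative we are done. In the second, $s_1\in\supp\beta$ and $s_2\in\supp\gamma$. By (F2),
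\[
\In_\beta(s_j)=\In_\gamma(s_j)=\Out_\beta(s_j)=\Out_\gamma(s_j)=1 .
\]
In particular $t(s_1)=t(s_2)=1$.

Suppose the out-neighbours are thin, say $c\in\supp\beta$ and $d\in\supp\gamma$. The arrows $s_2\to c$ and $s_1\to d$ use up the rest of \eqref{budget}, so the supports are disjoint. The in-neighbours are then also thin, say $a\in\supp\beta$ and $b\in\supp\gamma$. The only arrows between the supports are
\[
a\to s_2,\qquad b\to s_1,\qquad s_2\to c,\qquad s_1\to d .
\]
Lemma~\ref{gate}(1) with $B=\supp\gamma\cup\{s_1\}$ gives $a=c$, and symmetrically $b=d$. The last assertion is clear from the list of arrows. The case of thin in-neighbours follows by reversing all arrows.

It remains to consider a single in-neighbour $u$ and a single out-neighbour $u'$, both of dimension $2$ and lying in both supports. Suppose $u\neq u'$. Then \eqref{budget} gives $\delta_u=\delta_{u'}=1$, and $t$ vanishes outside $\{s_1,s_2,u,u'\}$. So no arrow leaves this set, and it is all of $Q$. But then $\In(u')$ is even, contradicting $\delta_{u'}=1$.
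\end{proof}

\section{Fully reduced complete intersections}\label{reduced}

We can now prove theorem~\ref{core}. By proposition~\ref{principal}, a fully reduced complete intersection is basic or admissible. So let $(Q,\alpha)$ be fully reduced and admissible. In particular, no thin vertex is a cut vertex. We distinguish three cases according to the full subquiver on the thick vertices.

\begin{proposition}\label{thin}
There is a thick vertex.
\end{proposition}

\begin{proof}
Suppose all vertices are thin. Proposition~\ref{print} then reads as follows.
\begin{itemize}
\item[$(*)$] Let $S$ be a strongly connected proper set of vertices and $\Gamma$ a connected component of $Q\setminus S$. Then $\Gamma$ and $Q\setminus\Gamma$ are strongly connected, and exactly two arrows enter $\Gamma$ and two leave it.
\end{itemize}
As there are no cut vertices, every vertex has two incoming and two outgoing arrows.

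Suppose there are opposite arrows $e:v\to w$ and $f:w\to v$. By $2$-principality, $Q$ stays strongly connected when one arrow is deleted. So there are paths $p_1\neq e$ from $v$ to $w$ and $p'\neq f$ from $w$ to $v$, without repeated vertices. If there were a second such path $p_2$ from $v$ to $w$, the matrix
\[
\begin{pmatrix}ef&fp_1&fp_2\\ ep'&p_1p'&p_2p'\end{pmatrix}
\]
would contradict lemma~\ref{minors}, since distinct cycles are independent in $\m/\m^2$. So $p_1$ is unique, and likewise $p'$. Then $R_E$ applies, which is excluded. Hence there are no opposite arrows.

There are no double arrows either. If $x\rightrightarrows y$, then $y$ receives no arrow in the strongly connected quiver $Q\setminus\{x\}$. So $Q$ has only these two vertices, and contains opposite arrows.

Hence a chordless cycle $C$ has length $k\geq3$, and $k$ arrows leave it. By $(*)$ its complement has at least two components. Choose a chordless cycle $C$ and a component $\Gamma$ of its complement with $\Gamma$ as small as possible. If $\Gamma$ had more than one vertex, it would contain a chordless cycle $C'$. One component of $Q\setminus C'$ would contain $Q\setminus\Gamma$, and another would lie properly inside $\Gamma$. So $\Gamma$ is a single vertex $s$.

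The in-neighbours $a,b$ and the out-neighbours $c,d$ of $s$ are four distinct vertices of $C$. Name them so that the arc of $C$ from $c$ to $a$ contains neither $b$ nor $d$. Let $S$ consist of this arc and $s$. The rest of $C$ lies in one component $\Gamma'$ of $Q\setminus S$. By $(*)$, the only arrows entering $\Gamma'$ are $s\to d$ and the arrow of $C$ starting in $a$. The only arrows leaving it are $b\to s$ and the arrow of $C$ ending in $c$. Lemma~\ref{gate}(1) with $B=\Gamma'\cup\{s\}$ gives $a=c$, a contradiction.
\end{proof}

\begin{proposition}\label{acyclic}
There is a cycle all of whose vertices are thick.
\end{proposition}

\begin{proof}
Suppose not. Then $Q$ has no loops. Apply lemma~\ref{alternative} with $x=v$ a thick vertex. In the first alternative $R_D$ applies at $v$. So $\alpha=\beta+\gamma$ as in the second alternative, and $O=\supp\beta\cap\supp\gamma$ contains $v$.

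The vertices of $O$ are thick, so $O$ is acyclic and has a sink $u$. The arrows leaving $u$ end outside $O$. They contribute at least
\[
\beta_u\Out_\gamma(u)+\gamma_u\Out_\beta(u)
=2\beta_u\gamma_u+\beta_u\,o_\gamma(u)+\gamma_u\,o_\beta(u)\geq2+\delta_u
\]
to the sum \eqref{budget}, and $t(u)\geq\delta_u$ as well. Equality must hold throughout. So $O=\{u\}$ and $\beta_u=\gamma_u=\delta_u=1$, and no arrow joins $\supp\beta\setminus\{u\}$ and $\supp\gamma\setminus\{u\}$.

We have $o_\beta(u)+o_\gamma(u)=1$. Exchanging the names of $\beta$ and $\gamma$ if necessary, let $o_\beta(u)=1$ and $o_\gamma(u)=0$. Then
\[
2=-\chi(\beta,\gamma)=i_\beta(u)+\Out_\gamma(u)
\]
gives $i_\beta(u)=1$, and so $i_\gamma(u)=0$. Thus $u$ is joined to $\supp\gamma\setminus\{u\}$ by just two arrows $a\to u\to c$, with $a$ and $c$ thin.

The restriction of $\alpha$ to $B=\supp\beta$ is $\beta+\eps_u$. It is simple by (F3), because $-\chi(\beta,\eps_u)=-\chi(\eps_u,\beta)=1$. Lemma~\ref{gate}(2) gives $a=c$. As $a$ is not a cut vertex, its only neighbour is $u$. Then $R_D$ applies at $a$, a contradiction.
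\end{proof}

\begin{proposition}\label{cyclic}
The setting $(Q,\alpha)$ is basic.
\end{proposition}

\begin{proof}
Let $C$ be a shortest cycle of thick vertices. We first show that $\alpha-C$ is simple. Apply proposition~\ref{print} to $C$. Since $\alpha-C\geq C$, the trace along $C$ is nonzero at a general point of $\iss_{\alpha-C}Q$. So some nonrigid factor satisfies $\gamma_1\geq C$. For a second nonrigid factor $\gamma_2$, \eqref{euler} and (F2) would give
\[
0=-\chi(\gamma_2,\gamma_1)\geq-\chi(\gamma_2,C)=2 .
\]
For a rigid factor $\eps_u$ we would have $i_C(u)=o_C(u)\geq2$ and $i_{\gamma_1}(u)=0$. Then $(\gamma_1)_u=\In_{\gamma_1}(u)\geq\In_C(u)\geq2$, and
\[
2=-\chi(\gamma_1,C)\geq(\gamma_1)_u\,o_C(u)\geq4 .
\]
So $\gamma_1=\alpha-C$.

Let $r=-\chi(C,C)$ be the number of arrows between vertices of $C$ that do not belong to $C$. The equation $-\chi(\alpha-C,C)=2$ becomes
\begin{equation}\label{two}
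\sum_{x\in C}\delta_x=2+r .
\end{equation}
Let $m$ be the total dimension of the sources of the arrows entering $C$ from outside. If $m=0$, then $Q$ has no vertices outside $C$.

{\bf $C$ is a loop at $v$.} There are $r+1$ loops at $v$, and \eqref{two} reads $r(\alpha_v-1)+m=2$. By lemma~\ref{adm}, the out-neighbours of $v$ also have total dimension $m$.

If $m=0$, we have three loops in dimension $2$ or two loops in dimension $3$. These settings are basic.

If $m=1$, then $v$ has dimension $2$, two loops and two further arrows $a\to v\to c$, with $a,c$ thin. Lemma~\ref{gate}(2) with $B=\{v\}$ gives $a=c$. As $a$ is not a cut vertex, $R_D$ applies at $a$. This is excluded.

If $m=2$, then $v$ has one loop. Take the semisimple representation in which this loop has distinct eigenvalues and all other arrows vanish. Its local setting replaces $v$ by $\alpha_v$ thin vertices, each with the neighbours of $v$. By lemmas~\ref{adm} and~\ref{twins}, the in-neighbours of $v$ coincide with its out-neighbours. So $R_T$ applies, which is excluded.

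{\bf $C$ has length at least two.} Now $Q$ has no loops. By minimality of $C$, the $r$ extra arrows are parallel to arrows of $C$. The left side of \eqref{two} equals $m$ plus the dimensions of the sources of the extra arrows. So it is at least $2r+m$, and $r+m\leq2$.

Suppose there is a double arrow $x\rightrightarrows y$ on $C$. Then $\delta_y\geq2\alpha_x-\alpha_y$ and $\delta_x\geq2\alpha_y-\alpha_x$, so
\[
2+r\geq\delta_x+\delta_y\geq\alpha_x+\alpha_y\geq4 .
\]
Hence $r=2$ and $m=0$, and $Q$ consists of $x$ and $y$, both of dimension $2$. By lemma~\ref{adm} there are two arrows in each direction. Then $\beta=\alpha-\eps_y$ is simple and $\chi(\beta,\eps_y)=-3$, contradicting proposition~\ref{print}.

So $r=0$. By \eqref{two}, $C$ has two vertices $v,w$, and $\delta_v=\delta_w=1$. If $\alpha_v>\alpha_w$, then $\alpha_v=\alpha_w+1$ and $v$ is the only neighbour of $w$, so $R_D$ applies at $w$. Hence $\alpha_v=\alpha_w=n$, and the other arrows at $v$ and $w$ are
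\[
a\to v\to c,\qquad b\to w\to d,
\]
with $a,b,c,d$ thin. We have $a\neq c$, since otherwise $R_D$ applies at $v$.

Take the local setting of the sum of $n$ distinct simples of dimension $C$ and of vertex simples. It replaces $v$ and $w$ by $n$ thin vertices, each with in-neighbours $a,b$ and out-neighbours $c,d$. By lemma~\ref{twins} we have $a=d\neq b=c$, and any two of the $n$ new vertices separate $a$ from $b$. So $n=2$, and $a,b$ are not connected in $Q\setminus\{v,w\}$. As neither is a cut vertex, $Q$ has no further vertices. We have found the twisted square.
\end{proof}

This completes the proof of theorem~\ref{core}.

\section{The main result}

\begin{proof}[Proof of theorem~\ref{main}]
By lemma~\ref{steps} the reduction ends in finitely many fully reduced settings, and $(Q,\alpha)$ is a complete intersection if and only if all of them are. By theorem~\ref{core} and lemma~\ref{basic}, this happens exactly when all of them are basic.
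\end{proof}

\begin{theorem}
Let $X$ be the central variety of a Cayley-Hamilton smooth order, or a moduli space of semistable representations of a quiver. Then $X$ is a local complete intersection at a point if and only if the local quiver setting at that point, with any markings forgotten, reduces to basic settings.
\end{theorem}

\begin{proof}
By \cite{LBsmooth} and \cite{AL}, the completed local ring of $X$ is the completed ring of invariants of the local setting. In the first case some loops may be marked, that is, required to have trace zero. Forgetting a marking only adjoins a variable. Now apply theorem~\ref{main}.
\end{proof}

We end with three examples. Of the three singularities of dimension four in \cite{BLV}, the type $4_{3a}$ reduces to a point, while $4_{3b}$ and $4_2$ are fully reduced. So only $4_{3a}$ is a complete intersection.

Next, take a triangle with one arrow in each direction along every edge, and with dimensions $(n,n,1)$ for some $n\geq2$. The step $R_D$ at one thick vertex, followed by $R_T$ at the other, leaves a thin vertex with loops. So these settings are complete intersections for all $n$.

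Finally, take three thin vertices with the arrows
\[
x\rightrightarrows y,\qquad y\to x,\qquad y\to z,\qquad z\rightrightarrows x,\qquad x\to z .
\]
The two local settings with two vertices are conifolds up to loops, so the quotient variety is a local complete intersection away from the origin. But the setting is fully reduced and not basic. Thus the classification cannot be read off from the singularity types at nearby points alone.

\end{document}
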